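\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\title{Leray's Problem below the Energy Class in Planar and Three-Dimensional Axisymmetric Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Leray's problem asks for a steady viscous flow with prescribed boundary
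velocity when only the total boundary flux is required to vanish. On bounded
planar and axisymmetric Lipschitz domains it has been solved for data of finite
energy. We remove the finite-energy hypothesis. In both geometries, and for
arbitrary component fluxes, the Navier--Stokes problem has an $L^3$ solution if
and only if the Stokes problem with the same data has one. This covers all
boundary velocities in $L^2(\partial\Omega)$ and all forces in
$W^{-1,3/2}+L^1$, which are scale-critical classes in three dimensions. Swirl is
allowed. On $C^1$ domains the exponent $3$ can be lowered to any $q>2$, with a
scale-invariant weight at the axis. The proof rests on an a priori estimate that
is linear in the force, obtained from a quantitative Bernoulli law. We also bound
the Dirichlet norm of every axisymmetric finite-energy solution by a power of the
Reynolds number.
\end{abstract}

\tableofcontents

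\section{Introduction and main results}

\subsection{The flux problem}

We consider the system
\begin{equation}\label{NS}
 -\nu\Delta u+\Div(u\otimes u)+\nabla p=f,\quad \Div u=0\quad\text{in }\Omega,
 \qquad u=a\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$, $n=2,3$, is a bounded connected Lipschitz domain. The
components of its complement are $O_0,\dots,O_N$, with $O_0$ unbounded, and
$\Gamma_j=\partial O_j$. For $n=3$ the domain is invariant under rotations about
the $x_3$-axis, and \emph{symmetric} means axisymmetric, possibly with swirl. For
$n=2$ the word imposes no condition. Put
\[
 F_j=\int_{\Gamma_j}a\cdot n_\Omega\,dS,\qquad \F=\sum_{j=0}^N|F_j| ,
\]
with $n_\Omega$ the outer normal. Leray's problem is to solve \eqref{NS} under
the necessary condition $\sum_jF_j=0$ alone.

Let $V$ be the space of solenoidal fields in $H^1_0(\Omega)$, with the Dirichlet
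norm. For $a\in H^{1/2}(\partial\Omega)$ and $f\in V'$, a \emph{weak solution} is
a solenoidal $u\in H^1(\Omega)$ with trace $a$ that satisfies \eqref{NS} when
tested with $V$.

\subsection{Earlier results}

The classical theory of Leray and Hopf requires the $F_j$ to be zero or small
\cite{Galdi}. Amick \cite{Amick} allowed large fluxes under a planar reflection
symmetry. Korobkov, Pileckas and Russo \cite{KPR,KPRbook} solved the planar and
axisymmetric problems for $C^2$ boundaries, $a\in H^{3/2}$ and $f\in L^2$. A
helical counterpart is in \cite{KLW}. The closest result to ours is that of Zhang
\cite[Theorem~1.1]{Zhang}, who obtains a weak solution for Lipschitz boundaries,
$a\in H^{1/2}$ and $f\in V'$. These are the largest classes compatible with finite
energy. The a priori bounds in these general-flux results are obtained for fixed
data, by passing to an Euler limit.

Rougher data lead to very weak solutions. Large data of this kind were treated by
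Maru\v si\'c-Paloka \cite{MP} and Kim \cite{Kim} on smooth domains, and by Choe and
Kim \cite{CK} and Coscia \cite{Coscia} on Lipschitz domains. As far as we know,
every such result assumes a connected boundary, restricted fluxes, a reflection
symmetry, or data close to a harmonic gradient; see also \cite{RS} and
\cite[Remark~4.6]{Russo}. In the two geometries considered here we need none of
these assumptions.

\subsection{Very weak solutions and the main theorem}

Let $\G:H^{-1}\to V$ solve the Stokes problem with unit viscosity and zero
boundary values. We use three facts from the linear theory.
\begin{enumerate}[label=(L\arabic*)]
\item $\G\Div$ is bounded from $L^s$ to $W^{1,s}_0$ for all $s$ in an open
interval containing $[3/2,3]$ \cite{BS,MW}.
\item If $a\in L^2(\partial\Omega)$ has zero flux through each $\Gamma_j$, there
is a unique force-free Stokes flow with nontangential limit $a$ and square
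integrable nontangential maximal function. It belongs to $L^3(\Omega)$
\cite{FKV,MW}.
\item If $\partial\Omega\in C^1$, then $\nabla\G\Div$ is bounded on $L^s$ with any
Muckenhoupt $A_s$ weight, $1<s<\infty$ \cite{BBS}.
\end{enumerate}
By adding a harmonic gradient, (L2) extends to all $a\in L^2$ of zero total flux.

Let $U$ be the solution of the Stokes problem with viscosity $\nu$ and data
$(a,f)$. A \emph{very weak solution} of \eqref{NS} is a solution of
\begin{equation}\label{vw}
 u+\nu^{-1}\G\Div(u\otimes u)=U .
\end{equation}
It satisfies the differential equations in distributions, and $u-U$ is a Sobolev
field with zero trace. We regard $U$ as the datum. Its fluxes are
$F_j=\int_\Omega U\cdot\nabla\vartheta_j$, where $\vartheta_j$ is smooth, equals
$1$ near $O_j$ and vanishes near the other components. They sum to zero whenever
$U$ is solenoidal.

Let $\varrho=1$ if $n=2$, and let $\varrho=r$ be the distance to the axis if
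$n=3$. For $2<q\le3$ put
\[
 X^q=L^q(\Omega,\varrho^{\,q-3}dx),\qquad
 X^q_\sigma=\{U\in X^q:\ U\text{ symmetric},\ \Div U=0\}.
\]
No boundary condition is included in $X^q_\sigma$. Note that $X^3=L^3$, and that
for $n=3$ each of these norms is invariant under the Navier--Stokes scaling.

\begin{theorem}[Solvability below the energy class]\label{main}
Let $\nu>0$. Let $q=3$, or let $2<q\le 3$ and $\partial\Omega\in C^1$.
\begin{enumerate}[label=\rm(\roman*)]
\item Equation \eqref{vw} has a solution $u\in X^q_\sigma$ if and only if
$U\in X^q_\sigma$. If moreover $U\in H^1$, one can take $u\in H^1$.
\item Let $n=3$. There are $c,C>0$, depending only on $\Omega$, with the following
property. Suppose $U=U'+U''$, where $U'\in X^3_\sigma$ has fluxes $F_j$, and $U''$
is symmetric and solenoidal with $\|U''\|_{L^{3,\infty}}\le c\nu e^{-C\F/\nu}$.
Then \eqref{vw} has a symmetric solution in $L^{3,\infty}$.
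\end{enumerate}
\end{theorem}

The case $U\in H^1$ is the existence theorem of \cite{Zhang}, which we do not use.
In terms of $a$ and $f$ we obtain the following.

\begin{corollary}\label{cor}
Let $\Omega$ be Lipschitz, and let $a\in L^2(\partial\Omega)$ be symmetric with
$\sum_jF_j=0$. For every symmetric $f\in W^{-1,3/2}(\Omega)$, problem \eqref{NS}
has a symmetric very weak solution in $L^3$. For $n=2$ this includes all finite
measures $f$. For $n=3$ one may add to $f$ any symmetric finite measure whose atoms
have total mass at most $c\nu^2e^{-C\F/\nu}$, in particular any symmetric $L^1$
field. The solution then lies in $L^{3,\infty}$.
\end{corollary}

\subsection{Explicit a priori estimates}

Replacing $(u,a,f)$ by $(u/\nu,a/\nu,f/\nu^2)$, we take $\nu=1$ from now on.

\begin{theorem}[A priori estimates]\label{apriori}
There are an absolute constant $K$ and a constant $C=C(\Omega)$ such that every
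symmetric weak solution satisfies
\begin{equation}\label{linear}
 \|u\|_{H^1}\le Ce^{C\F}\,(1+\|a\|_{H^{1/2}})^K\,(1+\|f\|_{V'}).
\end{equation}
For $n=3$ it also satisfies
\begin{equation}\label{poly}
 \|u\|_{H^1}\le C(1+\F)^{K_N}\,(1+\|a\|_{H^{1/2}}+\|f\|_{V'})^K,
 \qquad K_N=14^{2N}K .
\end{equation}
\end{theorem}

Theorem~\ref{main} depends on the linear growth in $f$ in \eqref{linear}. The rough
part of the data acts on the rest of the flow as a force proportional to the
unknown, and a bound for fixed data cannot absorb such a force. Estimate
\eqref{poly} is polynomial in the Reynolds number. For comparison, Hopf's
construction gives in general an exponential bound, even when $\F=0$.

We do not remove the axial symmetry in three dimensions, and we do not treat large
point forces on the axis. The exponents in Theorem~\ref{apriori} are not optimized.

\subsection{Method and organization}

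We work with a single large solution and take no Euler limit.
Section~\ref{s2} normalizes it. Section~\ref{s3} assigns an approximate pressure to
each wall. Section~\ref{s4} shows that most level curves of the total head that
separate walls stay inside the fluid. Section~\ref{s5} proves \eqref{linear} and
Theorem~\ref{main}. Section~\ref{s6} proves \eqref{poly} by adding a vorticity
argument and a unique continuation estimate.

Several ideas are borrowed. Separating level curves of the head, combined with the
coarea formula, come from \cite{KPR,KLW,KPRbook}. The Riesz representative of the
force and the continuation of the flow through the holes are used in \cite{Zhang}.
Test fields that truncate the stream function also occur in \cite{SZ}. Splitting
off a small very weak solution follows \cite{MP,Kim,CK}. Lemma~\ref{annulus} is a
quantitative variant of the Prandtl--Batchelor principle \cite{Batchelor}.

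\section{Normalization of a large solution}\label{s2}

\subsection{Notation}

Constants $c,C$ depend only on $\Omega$, and in Section~\ref{s5} also on $q$. Let
$\Pi$ be $\R^2$ or the meridian half-plane $\{y=(r,x_3):r>0\}$. Symmetric sets and
functions are identified with their sections in $\Pi$, so $dx$ is a constant
multiple of $\varrho\,dy$. Norms refer to $dx$ unless stated otherwise. Let
$e_1,e_2$ be the coordinate vectors of $\Pi$. For a vector $\xi$, write $\xi_m$ for
its part in $\Pi$, $\xi_e$ for its component along $e_1\times e_2$, and
$(\xi_1,\xi_2)^\perp=(-\xi_2,\xi_1)$. The swirl of a velocity $v$ is $v_\theta$,
and $v_\theta=0$ if $n=2$. Truncation at heights $\pm M$ is denoted by $T_M$.

Fix $c_1>0$ and points $y_j\in\Pi$ such that the ball of radius $4c_1$ about $y_j$
lies in $O_j$ and misses the axis. Let $B_j\subset\Pi$ be the closed disc of radius
$c_1$ about $y_j$. Let $Q$ be the smallest coordinate rectangle containing all
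$B_j$, and $Q^+$ its closed $c_1$-neighbourhood. Then $\varrho\ge c$ on $Q^+$. Fix
a large ball $\mathbf B$, centred at the origin, containing $\overline\Omega$ and
all these sets. Let $\beta_j$ be a radial bump of mass one and radius $c_1$ centred
at $y_j$, averaged over rotations if $n=3$.

Put $R=1+\|a\|_{H^{1/2}}$, and let $A$ be the force-free Stokes flow with trace $a$.
Solving a divergence equation in each $O_j\cap\mathbf B$, we extend it to a
symmetric field supported in $\overline{\mathbf B}$ with
\begin{equation}\label{A}
 \|A\|_{H^1(\R^n)}\le CR,\qquad \Div A=-\sum_jF_j\beta_j .
\end{equation}

\subsection{Smoothing and rescaling}

Let $u_0$ be a symmetric weak solution and $J_0=\|\nabla(u_0-A)\|_2$. In proving
Theorem~\ref{apriori} we may assume that $J_0$ exceeds a large multiple of
$R+\|f\|_{V'}$. Let $w'$ be the projection of $u_0-A$ onto the Stokes eigenfunctions
with eigenvalues above $J_0^8$. Interpolation between $L^2$ and $L^6$ gives
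\[
 \|w'\|_3\le CJ_0^{-2}\|\nabla w'\|_2,\qquad \|w'\|_4\le CJ_0^{-1}\|\nabla w'\|_2 .
\]
Since $\|u_0\cdot\nabla u_0\|_{3/2}\le CJ_0^2$, testing the equation with $w'$ gives
$\|\nabla w'\|_2\le\|f\|_{V'}+C$. Thus $u=u_0-w'$ is a symmetric weak solution with
trace $a$ and with a force of norm at most $C(1+\|f\|_{V'})$. It is smooth in
$\Omega$, and $J=\|\nabla(u-A)\|_2\in[J_0/2,J_0]$.

Write the new force as $-\Delta z$ with $z\in V$. Then $z$ is symmetric, and it is
smooth in $\Omega$ by interior Stokes regularity. Define
\[
 \mu=J^{-1},\quad v=\mu u,\quad w=v-\mu A,\quad \omega=\curl v,\quad
 g=\mu\curl z,\quad \zeta=\omega-g .
\]
We extend $w\in V$ by zero; it satisfies $\|\nabla w\|_2=1$. There is a symmetric
pressure $p\in L^2(\Omega)$ such that
\begin{equation}\label{eq}
 \mu\curl\zeta+\nabla\Phi=v\times\omega,\qquad \Phi=p+\tfrac12|v|^2 .
\end{equation}
The small parameter is
\begin{equation}\label{eta}
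 \eta:=\|g\|_2+R\mu^{3/4}\le C\mu(1+\|f\|_{V'})+R\mu^{3/4}.
\end{equation}
A lower bound for $\eta$ gives an upper bound for $J$. We may therefore assume
$\eta\le1$, so that $\|v\|_{H^1}+\|\zeta\|_2\le C$. The spectral cutoff and
interior Stokes estimates also give
\begin{equation}\label{H2}
 \|v\|_{H^2(\{\operatorname{dist}(\cdot,\partial\Omega)>s\})}\le Cs^{-1}\mu^{-4}
 \qquad(0<s<1).
\end{equation}

\subsection{Stream function and swirl}

Let $\nabla^\perp\psi=\varrho w_m$, with $\psi=0$ on $O_0$ and on the axis. Then
$\Div_y(\varrho^{-1}\nabla\psi)=(\curl w)_e$. The function $\psi$ is bounded in
$W^{1,6}(\R^n)\subset C^{1/2}$ and equals a constant $\psi_j$ on $O_j$. Let $d$ be
the distance to the union of $\R^n\setminus\Omega$ and, if $n=3$, the axis. Then
\begin{equation}\label{Lambda}
 \Lambda:=\min_j|\psi-\psi_j|\le Cd^{1/2}.
\end{equation}

\begin{lemma}\label{strip}
For $s>0$ we have $\|w_m\|_{L^2(\{\Lambda<s\})}\le Cs^{1/4}$. If $n=3$, then
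$|rv_\theta|\le\Upsilon$ for a symmetric function with
$\|\Upsilon\|_{H^1(\Omega)}\le C\eta$, and $\|w_\theta\|_2\le C\eta^{1/2}$.
\end{lemma}

\begin{proof}
Let $T$ be the primitive of the indicator of $\bigcup_j(\psi_j-s,\psi_j+s)$ with
$T(0)=0$. Then $T(\psi)^2\le Cs|\psi|\le Cs\varrho^{1/2}$, and
\[
 \int_{\{\Lambda<s\}}|w_m|^2\varrho\,dy=-\int(\curl w)_e\,T(\psi)\,dy
 \le C\Bigl(\int_\Omega\frac{T(\psi)^2}{\varrho}\,dy\Bigr)^{1/2}\le Cs^{1/2}.
\]
There is no boundary term on the axis, because $\psi=O(r^{1/2})$ and $w\in L^6$.

Let $\Sigma=rv_\theta$. Testing \eqref{eq} with $r\phi e_\theta$, for symmetric
$\phi\in H^1_0(\Omega)$, gives
\[
 \int\Bigl(\nabla\Sigma\cdot\nabla\phi+\frac2r\phi\,\partial_r\Sigma
 +\frac1\mu\phi\,v\cdot\nabla\Sigma\Bigr)dx=\int g\cdot\curl(r\phi e_\theta)\,dx .
\]
Put $M=R\mu^{3/4}$ and $\Sigma_0=\mu rA_\theta-T_M(\mu rA_\theta)$. The function
$rA_\theta$ has norm at most $CR$ in $H^1(\Pi,dy)$, hence in $L^{12}$. Therefore
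\[
 \|\Sigma_0\|_3\le C(\mu R)^4M^{-3}=C\mu M,\qquad
 \|\nabla\Sigma_0\|_2+\|\Sigma_0/r\|_2\le C\mu R .
\]
Take $\phi=\Sigma-\Sigma_0-T_M(\Sigma-\Sigma_0)\in H^1_0(\Omega)$. Since $\phi/r$
and $\Sigma_0/r$ lie in $L^2$, the integrals of $r^{-1}\partial_r(\phi^2)$ and
$r^{-1}\partial_r(\phi\Sigma_0)$ vanish. So does the integral of
$\phi\,v\cdot\nabla\phi$. We obtain
\[
 \|\nabla\phi\|_2\le C\bigl(\|g\|_2+\mu R+\mu^{-1}\|\Sigma_0\|_3\|v\|_6\bigr)\le C\eta .
\]
Take $\Upsilon=M+|\Sigma_0|+|\phi|$. Finally,
$\|w_\theta\|_2^2\le\|rw_\theta\|_2\|w_\theta/r\|_2\le C\eta$.
\end{proof}

\section{The pressure at the walls}\label{s3}

Let $P\in L^2(\R^n)$ solve $-\Delta P=\partial_i\partial_j(w_iw_j)$. Put
\[
 \Psi=P+\tfrac12|w|^2,\qquad \mathcal L=w\times\curl w,\qquad
 E=\mathcal L-\nabla\Psi=-\Div(w\otimes w)-\nabla P .
\]
The field $E$ is solenoidal, and
$\|P\|_2+\|\mathcal L\|_{3/2}+\|\nabla\Psi\|_{3/2}\le C$. Since $P$ is harmonic
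inside $O_j$, the \emph{wall pressures}
\[
 p_j=P(y_j)=\int P\beta_j,\qquad p_*=\max_jp_j,
\]
satisfy $|p_j|\le C$. We normalize $p$ by $\int_\Omega(p-P)=0$.

\begin{lemma}[The Euler equation across the walls]\label{euler}
We have
\[
 \|E\|_{\dot H^{-1}(\R^n)}+\|p-P\|_{L^2(\Omega)}+\|\Phi-\Psi\|_{L^2(\Omega)}
 +\max_j\operatorname*{osc}_{B_j}P\le C\eta^{1/17}.
\]
\end{lemma}

\begin{proof}
Since $\|v\otimes v-w\otimes w\|_{L^2(\Omega)}\le C\eta$, equation \eqref{eq} gives
$|\int\mathcal L\cdot\xi|\le C\eta\|\nabla\xi\|_2$ for $\xi\in V$.

To bound $E$, it suffices to bound $\int\mathcal L\cdot\xi$ for symmetric solenoidal
$\xi$ on $\R^n$ with $\|\nabla\xi\|_2=1$. As $\int\mathcal L=0$, we may subtract a
constant and assume $\|\xi\|_{H^1(\mathbf B)}\le C$. Write
$\varrho\xi_m=\nabla^\perp\varphi$ with $\|\varphi\|_{W^{1,6}(\mathbf B)}\le C$. For
$0<s\le1$ choose a cutoff $\chi$ with $\chi(\psi)=0$ on $\{\Lambda\le s\}$,
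$\chi(\psi)=1$ on $\{\Lambda\ge2s\}$ and $|\chi^{(i)}|\le Cs^{-i}$. Set
\[
 \tilde\xi=\chi(\psi)\xi+\chi'(\psi)\varphi\,w .
\]
Then $\varrho\tilde\xi_m=\nabla^\perp(\chi(\psi)\varphi)$, so $\tilde\xi\in V$, and
$\|\nabla\tilde\xi\|_2\le Cs^{-2}$. Because $\mathcal L\cdot w=0$, we have
$\mathcal L\cdot\tilde\xi=\chi(\psi)\mathcal L\cdot\xi$. By Lemma~\ref{strip} and
interpolation,
\[
 \Bigl|\int\mathcal L\cdot\xi\Bigr|\le C\eta s^{-2}+C\|w\|_{L^3(\{\Lambda<2s\})}
 \le C(\eta s^{-2}+s^{1/8}+\eta^{1/4}).
\]
The choice $s=\eta^{8/17}$ bounds $E$. Next, $\nabla(p-P)=E+O(\eta)$ in
$H^{-1}(\Omega)$, so Ne\v cas' inequality bounds $p-P$, and hence $\Phi-\Psi$. Inside
$O_j$ the field $\nabla P=-E$ is harmonic, which gives the last bound.
\end{proof}

Equation \eqref{eq} gives $\Div(v\times\zeta-\mu^{-1}\Phi v)=\zeta\cdot\omega$ and
$v\times\zeta=\nabla\Phi-v\times g+\mu\curl\zeta$. Hence
\begin{equation}\label{head}
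 \Div\mathcal J=\zeta\cdot\omega\quad\text{in }\Omega,\qquad
 \mathcal J=\nabla\Phi-v\times g-\mu^{-1}\Phi v .
\end{equation}

\begin{lemma}[Work done at each wall]\label{work}
Let $m$ be smooth and equal to a constant $m_j\in[0,1]$ near each $O_j$. Then
\begin{equation}\label{workeq}
 \int_\Omega(m\,\zeta\cdot\omega+\nabla m\cdot\mathcal J)\,dx
 =-\sum_jm_jp_jF_j+O(R\eta^{1/17}),
\end{equation}
with an implied constant independent of $m$. In particular,
\begin{equation}\label{gap}
 1\le\F\,(p_*-\min_jp_j)+CR\eta^{1/17}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{head}, the left side of \eqref{workeq} is a linear function of $(m_j)$
alone. So we may take $m$ to be one of the fixed functions $\vartheta_j$. Test
\eqref{eq} with $\mu^{-1}mw$ and use
$(v\times\omega)\cdot w=-\mu(v\times\omega)\cdot A$:
\[
 \int_\Omega m\,\zeta\cdot\curl w+\int_\Omega\nabla m\cdot(w\times\zeta-\mu^{-1}\Phi w)
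 =-\int_\Omega m\,(v\times\omega)\cdot A .
\]
Substitute $w=v-\mu A$ and note that $\int\nabla m\cdot\curl\zeta=0$. The left side
of \eqref{workeq} then equals
\[
 -\int_\Omega\bigl(\Phi A\cdot\nabla m+mA\cdot(v\times\omega)\bigr)+O(\mu R)
 =-\int_{\R^n}A\cdot\nabla(m\Psi)+O(R\eta^{1/17}),
\]
by Lemma~\ref{euler}. Now \eqref{A} gives \eqref{workeq}. For \eqref{gap}, take
$m=1$ and use $\int\zeta\cdot\omega=1+O(\eta)$ and $\sum_jF_j=0$.
\end{proof}

\section{Level curves of the head}\label{s4}

Let $0<\delta\le\delta_0(\Omega)$, with $\delta_0$ small. Put $h=c\delta^2$, with
$c$ so small that $\psi$ changes by less than $\delta/2$ over distances up to $8h$.
Thus $\Lambda\ge\delta/2$ implies $d\ge8h$. Let $D=\{d>h\}$. We write
$\alpha_1\lessapprox\alpha_2$ if $\alpha_1\le C\delta^{-k}\alpha_2$ for an absolute
constant $k$. On $\{d>h/4\}$ the measures $dx$ and $dy$ are equivalent in this sense.

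\subsection{A quantitative Bernoulli law}

Put $Z=\zeta_e/\varrho$ and $\Phi^0=p+\frac12|v_m|^2$. We have
$(\curl\zeta)_m=-\varrho^{-1}\nabla^\perp(\varrho\zeta_e)$ and
$(v\cdot\nabla v)_m=\frac12\nabla|v_m|^2+\omega_ev_m^\perp-\varrho^{-1}v_\theta^2e_1$.
So the part of \eqref{eq} in $\Pi$, rotated by a right angle, reads
\begin{equation}\label{vort}
\begin{gathered}
 \mu\varrho\nabla Z+\nabla^\perp\Phi^0=Zb+\mathcal R,\qquad
 \mathcal R=g_ev_m+\varrho^{-1}v_\theta^2e_2,\\
 b=\varrho v_m-2\mu\nabla\varrho=\nabla^\perp\psi+\mu b',\qquad
 b'=\varrho A_m-2\nabla\varrho,\qquad \Div_yb=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{bernoulli}
We have $\|p\|_{L^\infty(D)}\lessapprox1$. There is an absolute constant $k_0\ge34$
such that, if $\eta\le\delta^{k_0}$, there is a smooth symmetric function
$\tilde\Phi$ on $\R^n$, equal to $\Phi$ on $\{d\ge2h\}$ and to $P$ on each $B_j$, with
\begin{equation}\label{bern}
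 \nabla\tilde\Phi=\kappa\,w_m^\perp+E_1,\qquad \|\kappa\|_2\le C,\qquad
 \|E_1\|_{L^{6/5}(\mathbf B)}\le C\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The pressure.} From $-\Delta p=\Div(v\cdot\nabla v)$ and $\|p\|_2\le C$ we get
$\|\nabla p\|_{3/2}\lessapprox1$ on $\{d>h/4\}$. On this set the same equation says
that $\Delta_yp-2\det\nabla_yv_m$ has $L^{3/2}$ norm $\lessapprox1$. By Wente's
inequality \cite{Wente}, the solution of $\Delta\phi=\det\nabla_yv_m$ on a disc, with
zero boundary values, satisfies
$\|\phi\|_\infty+\|\nabla\phi\|_2\le C\|\nabla_yv_m\|_2^2$ in the measure $dy$. With
interior elliptic estimates this gives
\begin{equation}\label{wente}
 \|p\|_\infty+\|\nabla p\|_2\lessapprox1\quad\text{on }\{d>h/2\}.
\end{equation}

\emph{The viscous term.} Let $\vartheta$ be a cutoff equal to $1$ on $D$ and
supported in $\{d>h/2\}$, and put $\phi=\vartheta/(1+|v|^2)$. Multiplying
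\eqref{vort} by $\mu\phi\nabla\arctan Z$ and integrating in $dy$ gives
\[
 \mu^2\!\int\frac{\phi\varrho|\nabla Z|^2}{1+Z^2}
 =\mu\!\int\nabla\phi\cdot\Bigl(\arctan Z\,\nabla^\perp\Phi^0
 -\tfrac12\log(1+Z^2)\,b\Bigr)+\mu\!\int\frac{\phi\,\mathcal R\cdot\nabla Z}{1+Z^2}.
\]
Here $|\nabla\phi|\lessapprox(1+|\nabla v|)/(1+|v|^2)$. By \eqref{wente}, the first
term on the right is $\lessapprox\mu$. By Lemma~\ref{strip},
$\|\phi^{1/2}\mathcal R\|_2\lessapprox\eta$. Hence the left side is
$\lessapprox\eta$.

Put $\Xi=\mu|\nabla Z|/(1+|v|)$. Cauchy--Schwarz now gives
$\|\Xi\|_{L^1(D)}\lessapprox\eta^{1/2}$, while \eqref{vort} and \eqref{wente} give
$\|\Xi\|_{L^2(D)}\lessapprox1$. Therefore
$\|\mu\nabla Z\|_{L^{6/5}(D)}\le C\|\Xi\|_{L^{3/2}(D)}\lessapprox\eta^{1/6}$. The
terms $\mu Zb'$, $\mathcal R$ and $v_\theta\nabla v_\theta$ are $\lessapprox\eta$ in
$L^{6/5}(D)$. Thus \eqref{vort} yields
\begin{equation}\label{inner}
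 \|\nabla\Phi+\zeta_ew_m^\perp\|_{L^{6/5}(D)}\lessapprox\eta^{1/6}.
\end{equation}

\emph{Gluing.} Let $\Psi_\ell$ be the radial mollification of $\Psi$ in $\R^n$ at
scale $\ell=\eta^{1/34}$. It equals $P$ on $B_j$, and
$\nabla\Psi_\ell=\mathcal L_\ell-E_\ell$. We have
\[
 \|E_\ell\|_2+\|\Psi_\ell-\Psi\|_{3/2}\le C\ell,\qquad
 \|\mathcal L_\ell-w\times(\curl w)_\ell\|_{6/5}\le C\ell^{1/2},\qquad
 \|w_\theta\|_3\le C\eta^{1/4}.
\]
So $\nabla\Psi_\ell+((\curl w)_\ell)_e\,w_m^\perp$ is $O(\eta^{1/68})$ in
$L^{6/5}(\mathbf B)$. Let $\tilde\vartheta$ be a symmetric cutoff supported in $D$
and equal to $1$ on $\{d\ge2h\}$, and put
$\tilde\Phi=\tilde\vartheta\Phi+(1-\tilde\vartheta)\Psi_\ell$. By \eqref{inner} and
Lemma~\ref{euler}, its gradient has the form \eqref{bern} with
$\|E_1\|_{L^{6/5}(\mathbf B)}\lessapprox\eta^{1/68}$. Take $k_0$ large.
\end{proof}

\subsection{Separating curves and their energy balance}

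\begin{proposition}\label{levels}
Let $\eta\le\delta^{k_0}$. Outside a set of measure at most $C\delta^{1/4}$, every
level $t\le p_*$ is \emph{good} in the following sense. There are finitely many
regular closed level curves of $\Phi$ at level $t$, called \emph{essential}, with
union $S_t$, and a locally constant function $m_t:\R^n\setminus S_t\to\{0,1\}$, such
that:
\begin{enumerate}[label=\rm(\alph*)]
\item Each essential curve $\gamma$ lies in $\{\Lambda\ge2\delta\}$, encloses some
$y_j$ but not $y_0$, has length at least $c_1$ in $Q^+$, and satisfies
$\int_\gamma|d\psi|\le\delta$.
\item $m_t=\one_{\{p_j>t\}}$ on $O_j$, and $m_t=\one_{\{\Phi>t\}}$ near each
essential curve of each good level.
\item With $G(t)=\int_{S_t}|\nabla\Phi|\,dS$,
\begin{equation}\label{balance}
 \int_\Omega m_t|\omega|^2dx+G(t)\le2\F\,(p_*-t)+CR\delta .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
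By \eqref{bern} and Lemma~\ref{strip},
\[
 \int_\Omega|\nabla^\perp\psi\cdot\nabla\tilde\Phi|\,dy\le C\delta^2,\qquad
 \int_{Q^+\cap\{\Lambda<3\delta\}}|\nabla\tilde\Phi|\,dy\le C\delta^{1/4}.
\]
On $D\cap\{\Phi\le p_*\}$ we have $|v|^2=2(\Phi-p)\lessapprox1$. After increasing
$k_0$, the integral of $|v|^2|g|^2$ over this set is at most $C\delta^2$. By Sard's
theorem, the coarea formula and Lemma~\ref{euler}, all $t\le p_*$ outside a set of
measure $C\delta^{1/4}$ are regular values of $\tilde\Phi$ whose level set
$L_t\subset\Pi$ has these properties:
\begin{enumerate}[label=(\roman*)]
\item the variation of $\psi$ along $L_t\cap\Omega$ is at most $\delta$;
\item $L_t\cap Q^+\cap\{\Lambda<3\delta\}$ has length less than $c_1$;
\item $L_t$ meets no $B_j$;
\item $\int_{L_t\cap\{d>2h\}}|v|^2|g|^2|\nabla\Phi|^{-1}dS\le\delta$.
\end{enumerate}

Finitely many components $\gamma$ of $L_t$ meet $Q$. A component of diameter less
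than $c_1$ is a closed curve, and it encloses no $y_j$ by (iii). Any other has
length at least $c_1$ in $Q^+$, so by (ii) it contains a point with
$\Lambda\ge3\delta$. Following the curve from that point and using (i), we see that
it stays in $\{\Lambda\ge2\delta\}$. It is therefore a closed curve inside the
fluid, near which $\tilde\Phi=\Phi$. It does not enclose $y_0$, since $O_0$ is
connected and unbounded. Call a component that meets $Q$ essential if it encloses
some $y_j$. This gives (a).

Let $\epsilon_\gamma=1$ if $\tilde\Phi$ is larger on the inner side of $\gamma$, and
$\epsilon_\gamma=-1$ otherwise. On $Q\setminus L_t$,
\begin{equation}\label{count}
 \one_{\{\tilde\Phi>t\}}=\one_{\{p_0>t\}}
 +\sum_{\gamma\cap Q\ne\emptyset}\epsilon_\gamma\one_{\operatorname{int}\gamma},
\end{equation}
because the two sides have the same jumps and agree at $y_0$. Define $m_t$ by the
right side, keeping only the essential curves. An omitted curve encloses neither a
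point $y_j$ nor an essential curve of any level. Evaluating \eqref{count} at $y_j$,
and next to a point of $Q$ on an essential curve, gives (b). If $S_t\ne\emptyset$,
every component of its complement borders an essential curve. Hence $m_t$ takes only
the values $0$ and $1$.

Finally, apply Lemma~\ref{work} to mollifications of $m_t$. We have
$\nabla m_t=\n\,dS$ on $S_t$, where $\n=\nabla\Phi/|\nabla\Phi|$, and
$\int_{S_t}v\cdot\n\,dS=\mu\sum_{p_j>t}F_j$. Hence
\[
 \int_\Omega m_t\,\zeta\cdot\omega+G(t)
 =\int_{S_t}(v\times g)\cdot\n\,dS-\sum_{p_j>t}(p_j-t)F_j+O(R\delta).
\]
By (iv), the surface integral is at most $\frac12G(t)+\frac12\delta$. Since
$\zeta\cdot\omega\ge\frac12|\omega|^2-\frac12|g|^2$, we obtain (c).
\end{proof}

\section{The linear estimate and existence for rough data}\label{s5}

\begin{proof}[Proof of \eqref{linear}]
Put $\bar\F=1+\F$ and $\varepsilon=e^{-C_1\bar\F}$, with $C_1$ to be fixed. Let
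$\delta=(c\varepsilon/R)^4$ with $c$ small, and suppose that $\eta\le\delta^{k_0}$.
Then the exceptional levels have measure at most $\varepsilon$, and
$G(t)\le2\bar\F\tau+\varepsilon$ for good $t=p_*-\tau$. By \eqref{gap},
$p_*-\min_jp_j\ge1/(2\bar\F)$.

For good levels with $0<\tau<1/(2\bar\F)$, the function $m_t$ is not constant, so
$S_t\ne\emptyset$. By Proposition~\ref{levels}(a) and Cauchy--Schwarz,
$c\le G(t)\int_{S_t}|\nabla\Phi|^{-1}dS$. The coarea formula gives
\[
 |\Omega|\ge c\int_\varepsilon^{1/(2\bar\F)}\frac{d\tau}{2\bar\F\tau+\varepsilon}
 \ge\frac c{3\bar\F}\bigl(C_1\bar\F-\log(2\bar\F)\bigr).
\]
This is false for large $C_1=C_1(\Omega)$. Hence $\eta>\delta^{k_0}$. By
\eqref{eta}, either $J\le C\delta^{-k_0}(1+\|f\|_{V'})$ or
$J\le(2R\delta^{-k_0})^{4/3}$. Both imply \eqref{linear}.
\end{proof}

In the rest of this section $w$ denotes a general symmetric field.

\begin{lemma}\label{spaces}
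Let $X=X^q$ with $q$ as in Theorem~\ref{main}, or let $X=L^{3,\infty}$ and $n=3$.
For symmetric $B,B'\in X$ and $w\in H^1$,
\begin{equation}\label{bil}
 \|\G\Div(B\otimes B')\|_X\le C\|B\|_X\|B'\|_X,\qquad
 \bigl\||B||w|\bigr\|_2\le C\|B\|_X\|w\|_{H^1}.
\end{equation}
The symmetric solenoidal $H^1$ fields form a dense subspace of $X^q_\sigma$.
\end{lemma}

\begin{proof}
If $q=3$ or $n=2$, then \eqref{bil} follows from (L1) or (L3) and Sobolev embedding.
For $L^{3,\infty}$, use real interpolation in (L1) and $H^1\subset L^{6,2}$.

Let $n=3$ and $q<3$. The weight $r^{q-3}$ belongs to $A_{q/2}$, since
$-2<q-3<q-2$. The Sobolev inequality with monomial weights \cite{CR} states that
$\|\phi\|_{L^q}\le C\|\nabla\phi\|_{L^{q/2}}$ for the measure $r^{q-2}dy$ on $\Pi$ and
for $\phi$ of bounded support. With (L3), this gives the first bound. For the
second, let $s=2q/(q-2)>6$, and extend $|w|$ symmetrically to $\R^3$. If $T$ is the
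torus generated by a Whitney square of $\Pi$, the planar Sobolev inequality and
scaling give
\[
 \|r^{1/2-3/s}w\|_{L^s(T)}\le C\bigl(\|\nabla|w|\|_{L^2(T)}+\|w\|_{L^6(T)}\bigr).
\]
Sum the $s$-th powers, and apply H\"older's inequality, using $1/2-3/s=3/q-1$.

For the density, note that $H^1\subset L^4\subset X^q$. Let $U\in X^q_\sigma$. A
partition of unity, translations and mollification give
$U_k\in C^\infty(\overline\Omega)$ with $U_k\to U$ and $\Div U_k\to0$ in $X^q$. In the
weighted case we translate along the axis in the charts that meet it. This preserves
the weight, and the axis is normal to the $C^1$ boundary. Now subtract
$\nabla\Delta^{-1}(\one_\Omega\Div U_k)$, which tends to zero in $H^1(\Omega)$, and
average over rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\mathcal Q(u)=\G\Div(u\otimes u)$. Necessity in (i) follows from
\eqref{bil}. For existence, let $X=X^q$ in (i) and $X=L^{3,\infty}$ in (ii), and let
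$\varepsilon>0$ be small.

\emph{Removing the rough part.} By Lemma~\ref{spaces}, $U=U_1+U_2$ with symmetric
solenoidal $U_1\in H^1$ and $\|U_2\|_X\le\varepsilon$. In (ii) this is possible if
$\|U''\|_X\le\varepsilon/2$. We can arrange that the fluxes $F_j'$ of $U_1$ satisfy
$\sum_j|F_j'|\le\F+1$. If $U\in H^1$, take $U_2=0$. By \eqref{bil} and the
contraction principle there is a symmetric solenoidal $B$ with
\[
 B+\mathcal Q(B)=U_2,\qquad \|B\|_X\le2\|U_2\|_X .
\]

\emph{Reduction to a fixed flux carrier.} The field
$H=-\sum_jF_j'\nabla\Delta^{-1}\beta_j$ is harmonic and solenoidal near
$\overline\Omega$. It has fluxes $F_j'$, and $\|H\|_{C^1(\overline\Omega)}\le C(1+\F)$.
By \eqref{linear}, every symmetric weak solution $\tilde u$ with trace $\lambda H$,
$0\le\lambda\le1$, and force $\tilde f$ satisfies
\begin{equation}\label{Cstar}
 \|\tilde u\|_{H^1}\le C_*(1+\|\tilde f\|_{V'}),\qquad C_*=Ce^{C\F}\ge1 .
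\end{equation}
The constant $C_*$ does not depend on $\varepsilon$.

All fluxes of $U_1-H$ vanish, so $U_1-H=\curl\Xi$ with
$\Xi\in H^2(\Omega)\subset L^\infty$. Let $\theta$ be Hopf's cutoff \cite{Galdi}. It
equals $1$ near $\partial\Omega$, is supported in an arbitrarily thin boundary strip,
and $|\nabla\theta|\operatorname{dist}(\cdot,\partial\Omega)$ is arbitrarily small. By
Hardy's inequality we can choose it so that $A_1=\curl(\theta\Xi)$, averaged over
rotations, satisfies $\||A_1||w|\|_2\le\varepsilon\|\nabla w\|_2$ on $V$. Then
$w_0=U_1-H-A_1\in V$.

Put $B_1=B+A_1$, and seek $u=B_1+H+w$ with symmetric $w\in V$. Equation \eqref{vw}
becomes the case $\lambda=1$ of
\begin{equation}\label{homotopy}
 w+\lambda Lw=\lambda\bigl(w_1-\mathcal Q(H+w)\bigr),
\end{equation}
where
\begin{align*}
 Lw&=\G\Div(B_1\otimes w+w\otimes B_1),\\
 w_1&=w_0-\G\Div(B_1\otimes B_1-B\otimes B+B_1\otimes H+H\otimes B_1).
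\end{align*}
By \eqref{bil}, $w_1\in V$ and $\|L\|\le C\varepsilon$ on the symmetric part of $V$.
Fix $\varepsilon=c/C_*$, so that $\|L\|\le1/(2C_*)$.

\emph{The fixed point.} Let $w$ solve \eqref{homotopy} with $0\le\lambda\le1$. Then
$\lambda(H+w)$ is a weak solution with trace $\lambda H$ and force
$-\lambda^2\Delta(w_1-Lw)$. By \eqref{Cstar},
\[
 \lambda\|\nabla w\|_2\le\|\nabla H\|_2+C_*(1+\|\nabla w_1\|_2)
 +\tfrac12\lambda\|\nabla w\|_2 .
\]
So $\lambda\|\nabla w\|_2$ is bounded independently of $\lambda$. In the $V$ inner
product of \eqref{homotopy} with $w$ the cubic term vanishes. This gives
$\|\nabla w\|_2\le C'(1+\lambda\|\nabla w\|_2)$, with $C'$ depending only on the
data. Hence $w$ is bounded. The operators $I+\lambda L$ are invertible, and
$w\mapsto\mathcal Q(H+w)$ is compact on $V$. The Leray--Schauder theorem gives a
solution for $\lambda=1$. If $U_2=0$, then $B=0$ and $u\in H^1$.
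\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (L1) and (L2), the Stokes solution for $(a,f)$ lies in $X^3_\sigma$, and
Theorem~\ref{main}(i) applies. In the plane, measures belong to $W^{-1,3/2}$.

Let $n=3$, and let $f'$ be a symmetric finite measure. Write
$f'=\Div\nabla\Delta^{-1}f'$, and split the kernel of $\nabla\Delta^{-1}$ at radius
$s=2^{-i}$. The far part gives a bounded tensor. For the near part $T_s$, decompose
$f'$ over the dyadic cubes $I$ of side $s$. The resulting pieces have boundedly
overlapping supports, so
\[
 \|T_s\|_{L^{3/2,\infty}}^{3/2}\le C\sum_I|f'|(I)^{3/2}
 \longrightarrow C\sum_x|f'(\{x\})|^{3/2}\qquad(s\to0).
\]
Apply Theorem~\ref{main}(ii) with $U''=\G\Div T_s$ and $s$ small.
\end{proof}

\section{The polynomial bound for axisymmetric flows}\label{s6}

Let $n=3$, and return to the normalized solution of Section~\ref{s2}. Put
$\bar\F=1+\F$, $s_0=c_2/\bar\F$ and $s_{i+1}=s_i^{14}$, where $c_2=c_2(\Omega)\le1/2$
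is fixed at the end. Let $\delta=\mu^\alpha$, with a small absolute constant
$\alpha>0$. We show that the inequality
\begin{equation}\label{hyp}
 (R+\|f\|_{V'})\,\delta^{1/4}\le c\,s_{2N}
\end{equation}
is impossible for small $c$. This proves \eqref{poly} with any $K\ge4/\alpha$.

Assume \eqref{hyp}. Then $\|g\|_2\lessapprox\mu$ and $\eta\lessapprox\mu^{3/4}$, so
Proposition~\ref{levels} applies if $\alpha$ is small. By \eqref{gap}, $N\ge1$ and
$p_*-\min_jp_j\ge s_0$. By \eqref{H2}, the $C^{1/2}$ norm of $v$ on $\{d>h/2\}$ is
$\lessapprox\mu^{-4}$. Average over discs of radius $\mu^{10}$, and use the planar
embedding $H^1\subset L^{20/\alpha}$ for $v$ and $\Upsilon$. This gives, on $D$,
\begin{equation}\label{sup}
 |v|+|b'|+|\nabla\psi|\lessapprox1,\qquad |v_\theta|\lessapprox\mu^{3/4},\qquad
 \|\mathcal R\|_{L^2(D)}\lessapprox\mu .
\end{equation}

\subsection{The vorticity between two separating curves}

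\begin{lemma}\label{annulus}
Let $\A$ be the closed annulus between two essential curves that enclose the same
points $y_j$. After a further set of levels of measure $C\delta$ is discarded, the
following holds. Let $\gamma,\gamma'\subset\A$ be essential curves enclosing those
same points, and let $\A'$ be the annulus between them. If $\n$ points out of $\A'$
on $\gamma$ and into $\A'$ on $\gamma'$, then
\[
 \int_\gamma r|\nabla\psi|\,dl\ge\frac13\int_{\gamma'}r|\nabla\psi|\,dl-C\delta .
\]
\end{lemma}

\begin{proof}
In this proof, norms and area integrals refer to $dy$.

\emph{Step 1: an $H^1$ bound for $Z$.} The annulus meets neither the axis nor any
$O_j$, so $d\ge8h$ on it. Let $\chi=1$ on $\A$. Elsewhere let $\chi$ be a function of
$\psi$ that equals $1$ on $\{\Lambda\ge\delta\}$ and $0$ on $\{\Lambda\le\delta/2\}$.
Then $\chi$ is supported in $D$ and equals $1$ on the $h$-neighbourhood $\A^+$ of $\A$.
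Also $|\nabla\chi|\lessapprox1$ and $\nabla^\perp\psi\cdot\nabla\chi=0$. Multiplying
\eqref{vort} by $\mu^{-1}\nabla(\chi^2Z)$ gives
\[
 \int r\nabla Z\cdot\nabla(\chi^2Z)=\frac12\int Z^2b'\cdot\nabla\chi^2
 +\frac1\mu\int\mathcal R\cdot\nabla(\chi^2Z).
\]
By \eqref{sup}, $\|Z\|_{H^1(\A^+)}+\|Z\|_{L^4(\A^+)}\lessapprox1$. Then \eqref{vort}
gives
\begin{equation}\label{Zb}
 \|\nabla^\perp\Phi-Zb\|_{L^2(\A)}\lessapprox\mu^{3/4}.
\end{equation}

\emph{Step 2: smoothing the force.} Let a subscript $\ell$ now denote mollification
in $\Pi$ at scale $\ell=\mu^{4/5}$. Put $Y=(\omega_e/r)_\ell=Z_\ell+(g_e/r)_\ell$. In
$L^2(\A)$ we have $\|Y-Z\|\lessapprox\ell$ and
$\|\nabla(Y-Z_\ell)\|\lessapprox\mu/\ell=\mu^{1/5}$.

The field $b$ is solenoidal in $\Pi$, with curl $r^2Z+rg_e+O(|v|)$. So near $\A$ its
gradient is the sum of a term $\lessapprox1$ in $L^4$ and a term $\lessapprox\mu$ in
$L^2$. Hence $\|\nabla b\|_{L^2(B(y,\ell))}\lessapprox\ell^{1/2}$ for $y\in\A$.
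Poincar\'e's inequality on these discs gives
\[
 \bigl\|(b\,\omega_e/r)_\ell-Yb_\ell\bigr\|_{L^2(\A)}
 \lessapprox(\ell+\mu)\ell^{1/2}\lessapprox\mu^{6/5}.
\]
Moreover $Zb+\mathcal R=b\,\omega_e/r+2\mu r^{-1}g_ee_1+r^{-1}v_\theta^2e_2$.
Mollifying \eqref{vort}, we obtain
\begin{equation}\label{Y}
 \mu r\nabla Y+\nabla^\perp\Phi^0_\ell=Yb_\ell+\mu E_2,\qquad
 \|E_2\|_{L^2(\A)}\lessapprox\mu^{1/5}.
\end{equation}

The divergence of \eqref{vort} is $b\cdot\nabla Z=\Div_y(\mu r\nabla Z-\mathcal R)$.
So $(b\cdot\nabla Z)_\ell$ is $\lessapprox\mu/\ell$ in $L^2(\A)$. It differs from
$b\cdot\nabla Z_\ell$ by a term $\lessapprox\ell^{1/2}$ in $L^{4/3}(\A)$, because
translating $b$ by $\ell$ changes it by $\lessapprox\ell^{1/2}$ in $L^4$. Thus
$\|b\cdot\nabla Y\|_{L^{4/3}(\A)}\lessapprox\mu^{1/5}$. Put
$E_3=\nabla\Phi-Y\nabla\psi$. Using \eqref{Zb} and taking $\alpha$ small, we get on $\A$
\begin{equation}\label{small}
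 \|\nabla^\perp\Phi\cdot\nabla Y\|_1+\|r^{-1/2}E_2\|_2+\|E_3\|_2
 +\|(\curl w)_e-rY\|_2\le C\delta^3 .
\end{equation}

\emph{Step 3: the sign of $Y$.} By \eqref{small}, the integral of $|\nabla\Phi|$ over
$\A\cap\{|Y|\le2\delta\}$ is at most $C\delta$. The integral of
$|\nabla\psi||\nabla\Phi|$ over $\A\cap\{|E_3|>|\nabla\Phi|/2\}$ is at most
$C\delta^3$. Apply the coarea formula to these two bounds and to the first term of
\eqref{small}. Outside a set of levels of measure $C\delta$, on every essential curve
in $\A$ the function $Y$ has oscillation at most $\delta$, and $|Y|>2\delta$ somewhere.
On such a curve $\gamma$,
\begin{equation}\label{oncurve}
 |Y|>\delta\ \text{ everywhere},\qquad
 \int_{\gamma\cap\{|E_3|>|\nabla\Phi|/2\}}|\nabla\psi|\,dl\le\delta .
\end{equation}

Multiply \eqref{Y} by $\nabla T_\delta Y$ and integrate over $\A'$. The term with
$\Phi^0_\ell$ vanishes, since $T_\delta Y$ is constant on each boundary curve. The
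transport term is $\frac12\int_{\A'}b_\ell\cdot\nabla(T_\delta Y)^2$. It vanishes
because $(T_\delta Y)^2=\delta^2$ on all of $\partial\A'$. Hence
$\int_{\A'}r|\nabla T_\delta Y|^2\le C\delta^6$. Extend $T_\delta Y$ by constants. If
$Y$ had opposite signs on $\gamma$ and $\gamma'$, the extension would differ by
$2\delta$ between $B_0$ and some $B_j$. Poincar\'e's inequality in $\mathbf B$ would
then give $\delta^2\le C\delta^6$, which is false.

So $Y$ has the same sign $\epsilon$ on both curves. The same computation with
$\min(\epsilon Y,0)$ in place of $T_\delta Y$ gives
\begin{equation}\label{neg}
 \int_{\A'}r\min(\epsilon Y,0)^2\le C\delta^6 .
\end{equation}

\emph{Step 4: monotonicity.} The divergence theorem gives
\[
 \int_\gamma r\,\partial_\n\psi\,dl-\int_{\gamma'}r\,\partial_\n\psi\,dl
 =\int_{\A'}r^2(\curl w)_e+2\int_{\A'}\partial_r\psi .
\]
The last integral equals $-\oint_{\partial\A'}x_3\,d\psi$, which is $O(\delta)$ by
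Proposition~\ref{levels}(a). By \eqref{small} and \eqref{neg}, the right side
multiplied by $\epsilon$ is at least $-C\delta$. At points of $\gamma'$ where
$|E_3|\le|\nabla\Phi|/2$, we have
$Y\partial_\n\psi\ge|\nabla\Phi|/2\ge|Y||\nabla\psi|/3$. The rest of $\gamma'$ is
controlled by \eqref{oncurve}, and the lemma follows.
\end{proof}

\subsection{Unique continuation from a wall}

We regard $\Pi$ as part of the sphere $\mathbb S^2=\R^2\cup\{\infty\}$. The constant
in the next lemma does not depend on the shape of the curves.

\begin{lemma}\label{ucp}
Let $W\subset\mathbb S^2$ be a domain that contains some $y_i$ and is bounded by at
least one and at most $N$ disjoint essential curves. If $\Lambda\ge\lambda$ on
$\partial W$, then $\lambda\le C\|\curl w\|_{L^2(W\cap\Pi,\,r\,dy)}$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be any number larger than the norm on the right. Extend $\psi$ as
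an odd function of $r$. If $\infty\in W$, take $i=0$ and remove from $W$ the mirror
images of its complementary discs. Otherwise $\overline W\subset\Pi$. In both cases
$W$ has at most $2N$ boundary curves, and $|\psi-\psi_i|\ge\lambda$ on them.

\emph{Removing the vorticity.} Let $\sigma>0$ be smooth, even in $r$, constant near
$\infty$, and equal to $(r^2+\iota^2)^{-1/2}$ on $\mathbf B$, where $0<\iota<1$. Let
$\phi$ be the projection of $\psi$ onto $H^1_0(W)$ for the form
$\int\sigma|\nabla\phi|^2dy$. It is odd or supported in $\Pi$, so it vanishes on
$\{r=0\}$. Since $\sigma$ decreases in $r$, Hardy's inequality gives
$\int_{\Pi\cap\mathbf B}\sigma\phi^2r^{-2}dy\le4I$, where
\[
 I=\int_\Pi\sigma|\nabla\phi|^2dy=\int_\Pi\sigma\nabla\psi\cdot\nabla\phi\,dy
 =-\int_\Pi\bigl(r\sigma(\curl w)_e+\iota^2\sigma^3w_3\bigr)\phi\,dy .
\]
Hence $I\le C\varepsilon^2+C\int_\Pi\iota^4\sigma^5r^2|w|^2dy$. The last integral
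tends to zero with $\iota$, by dominated convergence. Fix $\iota$ so that
$I\le C\varepsilon^2$.

The function $\mathcal H=\psi-\psi_i-\phi$ solves $\Div_y(\sigma\nabla\mathcal H)=0$
in $W$, and $|\mathcal H|\ge\lambda$ on $\partial W$. It equals $-\phi$ on $B_i$. By
interior estimates, $|\mathcal H|+|\nabla\mathcal H|\le C\varepsilon$ on the
concentric disc $\frac12B_i$. We may assume that $\lambda/\varepsilon$ is large.

\emph{Counting critical points.} Choose $\lambda'\in(\lambda/2,\lambda)$ such that
$\pm\lambda'$ are regular values of $\mathcal H$. Let $W'$ be the component of
$\{|\mathcal H|<\lambda'\}\cap W$ containing $\frac12B_i$. By the maximum principle,
each complementary disc of $W'$ contains one of $W$. So $W'$ has at most $2N$
boundary curves. By \cite{HW}, the critical points of $\mathcal H$ are isolated, and
at each of them the leading nonconstant term of $\mathcal H$ is a harmonic polynomial
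of some degree $n_k+1\ge2$. The Poincar\'e--Hopf theorem gives $\sum_kn_k\le2N-2$.

\emph{A length--area argument.} The form $\sigma\nabla^\perp\mathcal H\cdot dy$ is
closed. Therefore $d\mathcal H^2+(\sigma\nabla^\perp\mathcal H\cdot dy)^2$ is a flat
metric on $W'$, with cone angles $2\pi(n_k+1)$ at the critical points. Let $\mathsf d$
be the distance from $y_i$ in this metric. On $\frac12B_i$ we have
$\mathsf d\le\varepsilon_1:=C\varepsilon$. Since
$|\mathcal H|\le\mathsf d+C\varepsilon$, the ball $\{\mathsf d\le\lambda/4\}$ is
compact in $W'$. A shortest path in this ball ends with a straight segment that
starts at $y_i$ or at a cone point. The total angle at these points is at most
$8\pi N$. Hence $\{\mathsf d<s\}$ has area at most $4\pi Ns^2$ for $s\le\lambda/4$.

Let $\varphi=\log\min(\max(\mathsf d,\varepsilon_1),\lambda/4)$, extended by a constant
outside $W'$, and put $L=\log(\lambda/(4\varepsilon_1))$. By the area bound, the
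Dirichlet integral of $\varphi$ in the flat metric is at most $C(1+L)$. On $Q$ we have
$c\le\sigma\le C$, so $\int_Q|\nabla\varphi|^2dy\le C(1+L)$. Some disc $B_j$ lies
outside $W$, and $\varphi$ differs by $L$ between $\frac12B_i$ and $B_j$. Poincar\'e's
inequality on $Q$ gives $L^2\le C(1+L)$. Thus $\lambda\le C\varepsilon$.
\end{proof}

\subsection{Selection of the levels}

\begin{proof}[Proof of \eqref{poly}]
Assume \eqref{hyp}, and let $y_*$ be a point $y_j$ with $p_j=p_*$. For a good level
$t=p_*-\tau$ with $0<\tau<s_0$, we have $S_t\ne\emptyset$. Let $W_t$ be the component
of $\mathbb S^2\setminus S_t$ containing $y_*$. Then $m_t=1$ on $W_t\cap\Pi$. By
Proposition~\ref{levels}(b), $\n$ points into $W_t$ along $\partial W_t$, and $W_t$
meets no essential curve of a lower level. Hence $W_t$ increases with $\tau$.

Each complementary disc of $W_t$ contains a nonempty set $I$ of points $y_j$. The
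number $\sum_I(2|I|-1)$ lies in $[1,2N-1]$, and it decreases strictly whenever this
family of sets changes. So for some $i<2N$ the family is the same for all good levels
with $\tau\in(\tau_0,\tau_1)$, where $\tau_1=s_i$ and $\tau_0=\tau_1^{14}$. For each
$I$ the corresponding boundary curves $\gamma_I(t)$ are nested.

Apply Lemma~\ref{annulus} to the annuli between one good level with
$\tau\in(\tau_0,2\tau_0)$ and one with $\tau\in(\tau_1/2,\tau_1)$. By \eqref{hyp}, all
levels discarded so far have total measure at most $\tau_0/10$.

Suppose an essential curve satisfies $\int_\gamma r|\nabla\psi|\,dl\le s$. Then it has
length at least $c_1/2$ in $Q^+\cap\{|\nabla\psi|\le Cs\}$. By \eqref{bern} and the
coarea formula, the levels at which this occurs have measure at most $C(s+\delta^2)$.
So there is a remaining level $t'$, with $p_*-t'\in(\tau_1/4,\tau_1/2)$, at which every
essential curve has $\int r|\nabla\psi|\,dl\ge c\tau_1$. Lemma~\ref{annulus}, with
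$\gamma=\gamma_I(t)$ and $\gamma'=\gamma_I(t')$, now gives
\[
 \int_{\gamma_I(t)}r|\nabla\psi|\,dl\ge c\tau_1
\]
for every $I$ and every remaining level with $\tau\in(2\tau_0,3\tau_0)$.

For these levels, \eqref{balance} gives $G(t)\le C\bar\F\tau_0$. By Cauchy--Schwarz,
\[
 \int_{\gamma_I(t)}\frac{r|\nabla\psi|^2}{|\nabla\Phi|}\,dl
 \ge\frac{c\tau_1^2}{\bar\F\tau_0}.
\]
By the coarea formula and Lemma~\ref{strip}, those of these levels for which some
$\gamma_I(t)$ lies in $\{\Lambda<2\lambda\}$ have measure at most
$C\lambda^{1/2}\bar\F\tau_0\tau_1^{-2}$. Take $\lambda=c\tau_1^4\bar\F^{-2}$, so that
this is at most $\tau_0/2$. By \eqref{hyp}, $\lambda\ge\delta$. Since $\psi$ varies by
at most $\delta$ on each essential curve, there is a good level with
$\tau\in(2\tau_0,3\tau_0)$ for which $\Lambda\ge\lambda$ on all of $\partial W_t$.

Lemma~\ref{ucp} and \eqref{balance} now yield
$\lambda^2\le C(\bar\F\tau_0+\mu^2R^2)\le C\bar\F\tau_0$. Equivalently,
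\[
 1\le C\bar\F^5\tau_1^6\le Cc_2^6 .
\]
The constant $C$ does not depend on $c_2$, so this is false for small $c_2$. Thus
\eqref{hyp} fails, and Theorem~\ref{apriori} is proved.
\end{proof}

\end{document}
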